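\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\lP}{\underline{\mathrm P}}
\newcommand{\uP}{\overline{\mathrm P}}
\newcommand{\lrho}{\underline{\rho}}

\title{The closure of the lower box dimension print by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 28A78}
\keywords{Dimension prints, box dimension, eccentricity profiles, projective invariance}

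\begin{document}

\begin{abstract}
Liu proved that the closure of the lower box dimension print of a non-empty bounded subset of \(\R^n\) is cut out by the linear inequalities attached to its lower eccentricity profile. We give a short direct proof. Rounding the side lengths to powers of a suitable base bounds the weighted covering number at any scale from below by a minimum over finitely many fixed rays. No continuity of the profile and no limiting directions are needed. The same inequality shows that the rays with integer coordinates at most \(q\) determine the print to within \((n+1)/q\) in each coordinate. We also shorten the proofs of Liu's support-function criterion and of projective invariance.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The \emph{dimension print} of Rogers \cite{Rogers1988} refines Hausdorff dimension. A set is covered by rectangular boxes, each side length is raised to its own exponent, and the print collects the exponent vectors for which the resulting measure is positive. Liu \cite{Liu2026} recently introduced box-counting versions, in which all boxes of a cover obey the same bounds on their sides.

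We use Liu's notation. A \emph{box} is an open rectangular box in \(\R^n\), in any orientation. The space of scales is
\[
 \Delta_n=\{\delta\in(0,1)^n:\delta_1\geq\cdots\geq\delta_n\}.
\]
A box is \emph{\(\delta\)-admissible} if its \(i\)th longest side has length at most \(\delta_i\) for each \(i\). For \(\alpha\in[0,\infty)^n\) we put \(\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}\).

\begin{definition}[{\cite[Definition~1.1]{Liu2026}}]
Let \(F\subset\R^n\) be non-empty and bounded, and let \(N(F;\delta)\) be the smallest size of a cover of \(F\) by \(\delta\)-admissible boxes. The sets
\begin{align*}
 \lP(F)&=\Bigl\{\alpha\in[0,\infty)^n:
   \liminf_{\delta\in\Delta_n,\ \delta_1\downarrow0}N(F;\delta)\delta^\alpha>0\Bigr\},\\
 \uP(F)&=\Bigl\{\alpha\in[0,\infty)^n:
   \limsup_{\delta\in\Delta_n,\ \delta_1\downarrow0}N(F;\delta)\delta^\alpha>0\Bigr\}
\end{align*}
are called the \emph{lower} and \emph{upper box dimension prints} of \(F\).
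\end{definition}

Hausdorff prints of several fractal families were found by Reyes and Rogers \cite{ReyesRogers1994}, and Lee and Baek \cite{LeeBaek1995} studied a print built from counts of rectangles in a coordinate grid. For the prints above, the main structural result is Liu's closure theorem \cite[Theorem~3.3]{Liu2026}, restated below as Theorem~\ref{thm:closure}. It says that the closure of \(\lP(F)\) is determined by the \emph{lower eccentricity profile}, which is the lower growth exponent of \(N(F;\delta)\) along each ray \(\delta=(r^{a_1},\ldots,r^{a_n})\), \(r\downarrow0\). The difficulty is one of uniformity. The profile controls one ray at a time, while the print requires a bound at all small scales, and the ratio \(\log\delta_n/\log\delta_1\) is unbounded.

The only earlier proof known to us is Liu's. It first establishes an approximate Lipschitz estimate for the finite-scale growth rates, and uses it to extend the profile continuously to the boundary of the cone of directions \cite[Lemma~3.1]{Liu2026}. It then proves a limit inequality for sequences of varying directions \cite[Lemma~3.2]{Liu2026}. Finally, it supposes that a bad sequence of scales exists, truncates and renormalises that sequence, and obtains a contradiction along a subsequence whose directions converge, possibly to the boundary.

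We replace these three steps by a single inequality, \eqref{eq:key}, which holds at every scale. Passing from \(\alpha\) to \(\theta\alpha\), with \(\theta<1\), increases the weight \(\delta^\alpha\) by some factor. We call this factor \(r^{-(n+1)}\), and round each \(\delta_i\) to one of \(r,r^2,\ldots,r^q\), where \(q\) does not depend on \(\delta\). Rounding costs at most \((2/r)^n\), so one power of \(r\) is left over, and the rounded scale lies on one of finitely many rays. The only geometric input is that a box can be cut into smaller boxes (Lemma~\ref{lem:subdivision}). Nothing about the profile is used beyond its definition.

The subdivision bound is a form of \cite[Proposition~2.2(ii)]{Liu2026}. The easy inclusion and the final passage to the closure are also as in \cite{Liu2026}, and our cap on the exponents does the job of Liu's truncation. Rounding a scale to a geometric sequence is a standard device for ordinary box dimension \cite[Chapter~2]{Falconer2014}, and finite nets are a familiar way of making pointwise bounds uniform. What we add is the choice of the base \(r\) from the weight itself, which allows one rounding to treat all eccentricities.

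The proof also approximates the print by polytopes, with an error that does not depend on \(F\) (Corollary~\ref{cor:finite}). Finally, we give short proofs of two companion results of Liu: the criterion for the profile to be a support function (Corollary~\ref{cor:support}) and projective invariance (Theorem~\ref{thm:projective}). Neither is needed for the closure theorem. We do not revisit the computations for particular sets or the comparison with Hausdorff prints in \cite{Liu2026}.

\section{Subdivision and the eccentricity profile}
\label{sec:subdivision}

From now on \(F\) denotes a non-empty bounded subset of \(\R^n\). We need one covering estimate.

\begin{lemma}
\label{lem:subdivision}
Let \(\eta\in\Delta_n\) and \(\lambda\geq1\). In any orthonormal coordinate system, a product of intervals \(I_1\times\cdots\times I_n\) with \(|I_i|\leq\lambda\eta_i\) can be covered by at most \((2\lambda)^n\) boxes that are \(\eta\)-admissible. In particular, if \(\delta\in\Delta_n\) and \(\delta_i\leq\lambda\eta_i\) for all \(i\), then
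\begin{equation}\label{eq:subdivision}
 N(F;\eta)\leq(2\lambda)^nN(F;\delta).
\end{equation}
\end{lemma}

\begin{proof}
Cut \(I_i\) into \(\lfloor\lambda\rfloor+1\leq2\lambda\) equal pieces. Each piece is shorter than \(\eta_i\), so it lies in an open interval of length \(\eta_i\). The products of these open intervals form the required cover. Doing this for each box of a minimal \(\delta\)-admissible cover of \(F\) gives \eqref{eq:subdivision}.
\end{proof}

The profile is that of \cite[Definition~2.5]{Liu2026}, written in the variable \(r=e^{-t}\).

\begin{definition}
Let \(\mathcal K_n=\{a\in\R^n:0<a_1\leq\cdots\leq a_n\}\). For \(a\in\mathcal K_n\) and \(0<r<1\), write \(r^a=(r^{a_1},\ldots,r^{a_n})\in\Delta_n\). The \emph{lower eccentricity profile} of \(F\) is
\begin{equation}\label{eq:profile}
 \lrho_F(a)=\liminf_{r\downarrow0}\frac{\log N(F;r^a)}{\log(1/r)}
 \qquad(a\in\mathcal K_n).
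\end{equation}
\end{definition}

For a positive integer \(q\), we denote by \(\mathcal A_q\) the finite set \(\mathcal K_n\cap\{1,\ldots,q\}^n\).

\section{Duality for the lower print}
\label{sec:duality}

We prove the closure theorem and then draw two consequences.

\subsection{The closure theorem}

\begin{theorem}[{Liu \cite[Theorem~3.3]{Liu2026}}]
\label{thm:closure}
For a non-empty bounded set \(F\subset\R^n\), put
\[
 K_F=\{\alpha\in[0,\infty)^n:\alpha\cdot a\leq\lrho_F(a)
       \text{ for all }a\in\mathcal K_n\}.
\]
Then
\[
 \theta K_F\subseteq\lP(F)\subseteq K_F\qquad(0\leq\theta<1),
\]
and the closure of \(\lP(F)\) is \(K_F\).
\end{theorem}

\begin{proof}
If \(\alpha\in\lP(F)\) and \(a\in\mathcal K_n\), then \(N(F;r^a)\geq cr^{-\alpha\cdot a}\) for some \(c>0\) and all small \(r\). Hence \(\lrho_F(a)\geq\alpha\cdot a\), and so \(\lP(F)\subseteq K_F\).

Now let \(\alpha\in K_F\) and \(0\leq\theta<1\). Since \(N(F;\delta)\geq1\), we have \(0\in\lP(F)\), so we may assume that \(\alpha\neq0\). Put \(\gamma=(1-\theta)\alpha\), and fix a positive integer \(q\) such that
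\begin{equation}\label{eq:q}
 q\gamma_i\geq n+1\qquad\text{whenever }\alpha_i>0.
\end{equation}
Given \(\delta\in\Delta_n\), define \(r\in(0,1)\) and \(a\in\mathcal A_q\) by
\[
 r^{n+1}=\delta^\gamma,\qquad
 a_i=\min\Bigl\{q,\Bigl\lceil\frac{\log\delta_i}{\log r}\Bigr\rceil\Bigr\}.
\]
For every \(i\) we have \(\delta_i\leq r^{a_i-1}\), so \eqref{eq:subdivision} with \(\eta=r^a\) and \(\lambda=1/r\) gives \(N(F;\delta)\geq(r/2)^nN(F;r^a)\). If \(\alpha_i>0\), then \(r^q\leq\delta_i^{q\gamma_i/(n+1)}\leq\delta_i\) by \eqref{eq:q}, so \(r^{a_i}\leq\delta_i\) whichever term attains the minimum. Thus \(\delta^\alpha\geq r^{\alpha\cdot a}\). Multiplying the two bounds and dividing by \(\delta^\gamma=r^{n+1}\), we obtain
\begin{equation}\label{eq:key}
 N(F;\delta)\,\delta^{\alpha-\gamma}
 \geq2^{-n}\min_{b\in\mathcal A_q}N(F;r^b)\,r^{\alpha\cdot b-1}.
\end{equation}
Each of the finitely many terms in this minimum tends to infinity as \(r\downarrow0\), because \(\alpha\cdot b-1<\lrho_F(b)\). Also \(r^{n+1}\leq\delta_1^{\gamma_1+\cdots+\gamma_n}\), so \(r\to0\) as \(\delta_1\downarrow0\), uniformly in the other sides. Therefore \(\theta\alpha=\alpha-\gamma\in\lP(F)\).

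Finally, \(K_F\) is closed, and each \(\alpha\in K_F\) is the limit of the points \(\theta\alpha\in\lP(F)\) as \(\theta\uparrow1\).
\end{proof}

\begin{remark}
Monotonicity of the covering number could not take the place of Lemma~\ref{lem:subdivision}. The function \(G(e^{-x},e^{-y})=\exp\min\{x^2,y\}\) on \(\Delta_2\) does not decrease when the sides shrink, and it has growth exponent \(a_2\) along every ray \(r^a\). Yet \(G(\delta)\delta_2^\theta\to0\) along \(y=x^3\) for every \(\theta>0\).
\end{remark}

\subsection{Finitely many rays and the support function}

Only the rays in \(\mathcal A_q\) appear in \eqref{eq:key}. This gives a quantitative form of the theorem.

\begin{corollary}
\label{cor:finite}
For every positive integer \(q\), the polytope
\[
 K_{F,q}=\{\alpha\in[0,\infty)^n:\alpha\cdot a\leq\lrho_F(a)
       \text{ for all }a\in\mathcal A_q\}
\]
contains \(\lP(F)\). Conversely, if \(\alpha\in K_{F,q}\) and \(\beta_i=\max\{\alpha_i-(n+1)/q,\,0\}\) for each \(i\), then \(\beta\in\lP(F)\).
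\end{corollary}

\begin{proof}
The first assertion holds because \(K_F\subseteq K_{F,q}\). For the second, replace by zero each coordinate of \(\alpha\) that is less than \((n+1)/q\). This keeps \(\alpha\) in \(K_{F,q}\) and does not change \(\beta\). If now \(\alpha=0\), then \(\beta=0\in\lP(F)\). Otherwise \(\gamma=\alpha-\beta\) is non-negative, non-zero, and satisfies \eqref{eq:q}. These are the only properties of \(\gamma\) used to derive \eqref{eq:key}. As before, the right side of \eqref{eq:key} tends to infinity as \(\delta_1\downarrow0\), so \(\beta\in\lP(F)\).
\end{proof}

Continuity of the profile is used a second time in \cite{Liu2026}, to recover the profile from the print. It can be avoided there too, by the usual monotone extension of a sublinear function.

\begin{corollary}[{Liu \cite[Corollary~3.5]{Liu2026}}]
\label{cor:support}
For every \(a\in\mathcal K_n\),
\begin{equation}\label{eq:support}
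 \sup_{\alpha\in\lP(F)}\alpha\cdot a
 =\max_{\alpha\in K_F}\alpha\cdot a\leq\lrho_F(a).
\end{equation}
The inequality is an equality for all \(a\in\mathcal K_n\) exactly when \(\lrho_F\) is subadditive.
\end{corollary}

\begin{proof}
Enclose \(F\) in a cube of side \(R\geq1\). Lemma~\ref{lem:subdivision} with \(\eta=r^a\) and \(\lambda=Rr^{-a_n}\) shows that \(0\leq\lrho_F(a)\leq na_n\). Hence \(K_F\) is compact and contains \(0\), and \eqref{eq:support} follows from Theorem~\ref{thm:closure}. A maximum of linear functions is subadditive, so subadditivity is necessary for equality.

Suppose that \(\lrho_F\) is subadditive. It is positively homogeneous, by the substitution \(r\mapsto r^s\) in \eqref{eq:profile}. It is non-decreasing in each coordinate, since smaller side bounds admit fewer boxes. Therefore
\[
 p(v)=\inf\{\lrho_F(b):b\in\mathcal K_n,\ b_i\geq v_i\text{ for all }i\}
\]
is a finite sublinear function on \(\R^n\), equal to \(\lrho_F\) on \(\mathcal K_n\) and to zero on \((-\infty,0]^n\). Given \(a\in\mathcal K_n\), the Hahn--Banach theorem provides \(\alpha\in\R^n\) with \(\alpha\cdot a=p(a)\) and \(\alpha\cdot v\leq p(v)\) for all \(v\). Taking \(v\in(-\infty,0]^n\) shows that \(\alpha\in[0,\infty)^n\). Taking \(v\in\mathcal K_n\) then shows that \(\alpha\in K_F\), so equality holds at \(a\).
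\end{proof}

\section{Projective invariance}
\label{sec:projective}

Lemma~\ref{lem:subdivision} also yields the invariance theorem. The proof keeps the increment identity of \cite[Lemma~3.7]{Liu2026}, but uses a triangular matrix in place of the singular value estimates.

\begin{theorem}[{Liu \cite[Theorem~3.6]{Liu2026}}]
\label{thm:projective}
Let
\[
 M=\begin{pmatrix}A&b\\c^{\mathsf T}&d\end{pmatrix}\in\operatorname{GL}(n+1,\R),
 \qquad w(x)=c^{\mathsf T}x+d,\qquad T(x)=\frac{Ax+b}{w(x)},
\]
and let \(K\subset\R^n\) be a non-empty compact set on which \(w\) has no zero. There is \(C=C(n,M,K)\geq1\) such that
\[
 C^{-1}N(F;\delta)\leq N(T(F);\delta)\leq CN(F;\delta)
\]
for all non-empty \(F\subseteq K\) and all \(\delta\in\Delta_n\). In particular, \(\lP(T(F))=\lP(F)\) and \(\uP(T(F))=\uP(F)\).
\end{theorem}

\begin{proof}
For \(x\in K\), put \(G_x=A-T(x)c^{\mathsf T}\). Subtracting \(w(x)T(x)=Ax+b\) from the same identity at \(y\in K\) gives
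\[
 T(y)-T(x)=\frac{G_x(y-x)}{w(y)}.
\]
By compactness there is \(\Lambda\geq1\) with \(\|G_x\|\leq\Lambda|w(y)|\) for all \(x,y\in K\).

Let \(B\) be a \(\delta\)-admissible box containing a point \(x\in K\), and let \(f_1,\ldots,f_n\) be its unit edge directions, from longest to shortest. The Gram--Schmidt process gives an orthonormal basis \(e_1,\ldots,e_n\) with \(G_xf_j\in\operatorname{span}\{e_1,\ldots,e_j\}\) for each \(j\). Any \(y\in B\cap K\) satisfies \(y-x=\sum_ju_jf_j\) with \(|u_j|\leq\delta_j\), so
\[
 |\langle T(y)-T(x),e_i\rangle|
 \leq\sum_{j\geq i}\frac{|u_j|\,|\langle G_xf_j,e_i\rangle|}{|w(y)|}
 \leq n\Lambda\delta_i.
\]
By Lemma~\ref{lem:subdivision}, \(T(B\cap K)\) is covered by at most \((4n\Lambda)^n\) boxes that are \(\delta\)-admissible. Hence \(N(T(F);\delta)\leq(4n\Lambda)^nN(F;\delta)\).

Since \(M^{-1}\binom{T(x)}{1}=w(x)^{-1}\binom{x}{1}\), the projective map defined by \(M^{-1}\) inverts \(T\), and its denominator has no zero on the compact set \(T(K)\). The same argument applied to this map gives the other inequality. Bounded factors do not affect membership in either print.
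\end{proof}

\end{document}
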